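\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tr}{\mathbf{Tr}}
\DeclareMathOperator{\TraceSpec}{TraceSpec}

\begin{document}

\title{Trace spectra of simplices by a second moment argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trace spectrum of a set \(E\subseteq\bR^d\) records the characteristic
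coefficients \((c_2,\ldots,c_d)\) of the matrices
\([\,v_1-v_0\ \cdots\ v_d-v_0\,]\) with \(v_0,\ldots,v_d\in E\). Bj\"orklund,
Fish and Sanadhya showed that some class of any finite colouring of \(\bR^d\)
has trace spectrum \(\bR^{d-1}\), and that the trace spectrum of a subset of
\(\bZ^d\) of positive upper Banach density contains
\(q^2\bZ\times\cdots\times q^d\bZ\), with \(q\) depending only on \(d\) and the
density. We give one short proof of both theorems, with an explicit \(q\). It
compares the numbers of points of \(E\) on two parallel segments of random
slope, and uses only invariant means, a companion matrix, the pigeonhole
principle and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Volumes of simplices in large sets}

Fix \(d\geq 2\). To points \(v_0,\ldots,v_d\in\bR^d\), taken in this order, one
attaches the \emph{edge matrix}
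\[
        A_{\mathbf v}=[\,v_1-v_0\ \cdots\ v_d-v_0\,],
        \qquad \mathbf v=(v_0,\ldots,v_d).
\]
The simplex spanned by these points has volume \(|\det A_{\mathbf v}|/d!\). By a
theorem of Graham \cite{Graham}, whenever \(\bR^d\) is finitely coloured, all
positive volumes occur within a single colour; see also \cite{DJ}.

In the lattice, the size of a set \(E\subseteq\bZ^d\) is measured by its upper
Banach density
\[
        d^*(E)=\limsup_{N\to\infty}\ \sup_{z\in\bZ^d}
        \frac{|E\cap(z+[-N,N]^d)|}{(2N+1)^d}.
\]
Bj\"orklund and Fish \cite{BF} found that if \(d^*(E)>0\), then the determinants
\(\det A_{\mathbf v}\), \(\mathbf v\in E^{d+1}\), include all multiples of some
\(q\in\bN\). Fish and Skinner \cite{FS} bounded \(q\) in terms of \(d\) and
\(d^*(E)\).

\subsection{Trace spectra and the main theorems}

For a real \(d\times d\) matrix \(A\), define \(c_k(A)\) and \(\Tr(A)\) by
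\[
        \det(\lambda I-A)=\lambda^d+\sum_{k=1}^d(-1)^kc_k(A)\lambda^{d-k},
        \qquad
        \Tr(A)=(c_2(A),\ldots,c_d(A)).
\]
Following Bj\"orklund, Fish and Sanadhya \cite{BFS}, we put
\[
        \TraceSpec(E)=\{\Tr(A_{\mathbf v}):\mathbf v\in E^{d+1}\}
        \subseteq\bR^{d-1},
        \qquad E\subseteq\bR^d,
\]
where degenerate tuples are allowed. Since \(c_d=\det\), the two theorems below
strengthen the results just quoted. They are the main theorems of \cite{BFS},
apart from the formula for \(q\), and the aim of this note is to prove them
more simply.

\begin{maintheorem}\label{thm:A}
If \(d\geq2\) and \(\bR^d\) is partitioned into arbitrary sets
\(C_1,\ldots,C_r\), then \(\TraceSpec(C_i)=\bR^{d-1}\) for at least one \(i\).
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
For \(d\geq2\) and \(0<\delta\leq1\), set
\begin{equation}\label{eq:constants}
        K=\lceil d/\delta\rceil,
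        \qquad L=K^{2d},
        \qquad q=K!\,L!\,.
\end{equation}
Then every \(E\subseteq\bZ^d\) with \(d^*(E)\geq\delta\) satisfies
\[
        q^2\bZ\times q^3\bZ\times\cdots\times q^d\bZ\subseteq\TraceSpec(E).
\]
\end{maintheorem}

Examples in \cite{BFS} show that neither statement survives the inclusion of
\(c_1\). We obtain both theorems as cases of Theorem~\ref{thm:mean}, which
concerns sets of positive invariant mean.

\subsection{Relation to earlier work}

The proof in \cite{BFS} passes, through Furstenberg's correspondence principle,
to an ergodic action. Its core is a directional expansion theorem of the kind
introduced in \cite{BF} and quantified in \cite{FS}. That theorem is proved with
spectral measures, a haystack of directions, and an iterated measure increment
over ergodic components of finite-index subgroups. For Theorem~\ref{thm:A}, the
argument is run in a finitely generated group adapted to each target tuple, and
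Graham's product theorem then selects a common colour. None of these tools is
used here. The dynamical results of \cite{BFS} are bypassed, not reproved.

We do keep the configurations of \cite{BFS}. The matrices in
Section~\ref{sec:model} are their model matrices, and Lemma~\ref{lem:model} is
their trace formula, proved here by a change of basis instead of an expansion in
minors. The plan of finding \(d-1\) edges by recurrence and sliding the last
vertex along a line is also theirs, and has its origin in \cite{BF}. Averaging
over all directions, in place of a haystack, appears in the work of Cullman and
Skinner \cite{CS}, where it is still combined with spectral measures and a
measure increment. Our replacement for directional expansion is
Lemma~\ref{lem:variance}. It is an analogue of the familiar fact that the points
of a random line over a finite field are pairwise independent; see, for example,
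\cite{CG}.

\subsection{Outline of the proof}

Fix a target \(a\in\bR^{d-1}\), and consider a segment of \(L\) equally spaced
points in a direction \(u=(s,1)\). By the pigeonhole principle, most points
\(y\in E\) can be joined to \(E\) by edges of the first \(d-1\) required types,
with one of \(K^{d-1}\) choices of lengths. For each choice there is a vector
\(g\) such that \emph{any} point of the line \(y+g+\bR u\) completes a tuple with
\(\Tr=a\). So if \(a\) is not realized, a segment through such a point \(y\) has
a translate which misses \(E\).

On the other hand, on average over the slope and position of the segment,
translation by \(g\) changes its number of points of \(E\) by at most \(\sqrt L\).
The average number of such points is at least \(\delta L\), so we reach a
contradiction when \(L\) is large compared with \(K\).

The saving comes from comparing a segment with its own translate, and not with
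the density of \(E\). Lines need not be equidistributed with respect to \(E\),
because of congruence obstructions, and this is the reason for the measure
increment in \cite{FS,BFS}. The comparison with a translate holds for every set
\(E\), as soon as the coordinates of \(g\) are divisible by \(L!\).

\section{Preliminaries}

Throughout, \(\Gamma\) is \(\bZ\) or \(\bR\), regarded as a group without
topology. We identify \(\bR^{d-1}\) with \(\bR^{d-1}\times\{0\}\subset\bR^d\), and
write \(e_1,\ldots,e_d\) for the standard basis.

\subsection{Invariant means}

A \emph{mean} on a set is a linear functional \(\mu\) on the space of all bounded
real functions on it, such that \(\mu(1)=1\) and \(\mu(F)\geq0\) for \(F\geq0\).
We write \(\mu(E)\) for \(\mu(1_E)\), and \(\mu_xF(x)\) for \(\mu(F)\) when the
variable needs to be named. Expanding \(\mu\bigl((|F|-\mu(|F|))^2\bigr)\geq0\)
gives the Cauchy--Schwarz inequality \(\mu(|F|)^2\leq\mu(F^2)\). A mean on an
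abelian group is \emph{invariant} if \(\mu_xF(x+v)=\mu_xF(x)\) for all \(F\) and
\(v\). The next lemma is classical; see \cite{Greenleaf} for background.

\begin{lemma}\label{lem:means}
Every abelian group has an invariant mean. For each \(E\subseteq\bZ^d\) there is
an invariant mean \(\mu\) on \(\bZ^d\) with \(\mu(E)=d^*(E)\).
\end{lemma}

\begin{proof}
By Tychonoff's theorem, the means on a set form a compact space under pointwise
convergence. Given a finite subset \(S\) of the group and \(N\in\bN\), average
\(F\) over the sums \(\sum_{v\in S}n_vv\) with \(1\leq n_v\leq N\). Translating
\(F\) by an element of \(S\) changes this average by at most \(2\sup|F|/N\). Any
cluster point of these means, as \(S\) and \(N\) increase, is therefore
invariant. For the second claim, take a cluster point of the averages over a
sequence of growing cubes in which the density of \(E\) tends to \(d^*(E)\).
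\end{proof}

\subsection{Averaging over slopes}

Fix an invariant mean \(\nu\) on \(\Gamma\), and define a mean on
\(\Gamma^{d-1}\) by
\[
        \bE_s\psi(s)=\nu_{s_1}\nu_{s_2}\cdots\nu_{s_{d-1}}\psi(s_1,\ldots,s_{d-1}).
\]
The variable \(s_{d-1}\) is averaged first and \(s_1\) last. The order of means
is never interchanged in this paper. Call a map
\(g:\Gamma^{d-1}\to\Gamma^{d-1}\) \emph{triangular} if each coordinate \(g_j(s)\)
depends only on \(s_1,\ldots,s_{j-1}\); in particular, \(g_1\) is constant.

\begin{lemma}\label{lem:shear}
If \(g\) is triangular and \(\psi\) is bounded, then
\(\bE_s\psi(s+g(s))=\bE_s\psi(s)\).
\end{lemma}

\begin{proof}
The vector \(g(s)\) does not depend on \(s_{d-1}\). So, by the invariance of
\(\nu\),
\[
        \nu_{s_{d-1}}\psi(s+g(s))
        =\psi'\bigl(s_1+g_1(s),\ldots,s_{d-2}+g_{d-2}(s)\bigr),
        \qquad\text{where }\psi'=\nu_{s_{d-1}}\psi .
\]
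Repeat this step for the variables \(s_{d-2},\ldots,s_1\).
\end{proof}

\section{The companion matrix model}\label{sec:model}

For a slope \(s\in\bR^{d-1}\), put \(u=u(s)=s+e_d\), and consider the basis
\[
        (u_1,\ldots,u_d)=(e_1,\ldots,e_{d-1},u)
\]
of \(\bR^d\). Given a target \(a=(a_2,\ldots,a_d)\in\bR^{d-1}\) and
\(m=(m_1,\ldots,m_{d-1})\in\bN^{d-1}\), define
\begin{equation}\label{eq:g}
        g_m(s)=\sum_{j=1}^{d-1}
        \frac{(-1)^{d-j}a_{d+1-j}}{m_j\cdots m_{d-1}}\,e_j
        -\sum_{j=1}^{d-2}m_js_j\,e_{j+1}\in\bR^{d-1}.
\end{equation}

\begin{lemma}\label{lem:model}
For every \(t\in\bR\), the matrix
\[
        Q=[\,m_1u_2\ \ \cdots\ \ m_{d-1}u_d\ \ \ g_m(s)+tu\,]
\]
satisfies \(\Tr(Q)=a\).
\end{lemma}

\begin{proof}
We have \(Qu_j=m_ju_{j+1}\) for \(j<d\). With \(t'=t+m_{d-1}s_{d-1}\), we also
have
\[
        Qu_d=g_m(s)+tu_d+\sum_{j=1}^{d-1}m_js_ju_{j+1}
        =t'u_d+\sum_{j=1}^{d-1}\frac{(-1)^{d-j}a_{d+1-j}}{m_j\cdots m_{d-1}}\,u_j .
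\]
In the rescaled basis \(w_j=m_1\cdots m_{j-1}u_j\), these relations read
\[
        Qw_j=w_{j+1}\quad(j<d),
        \qquad
        Qw_d=t'w_d-\sum_{k=2}^d(-1)^ka_kw_{d+1-k}.
\]
Hence \(Q\) is similar to the companion matrix of
\(\lambda^d-t'\lambda^{d-1}+\sum_{k=2}^d(-1)^ka_k\lambda^{d-k}\), and this is its
characteristic polynomial.
\end{proof}

\section{Parallel segments}

Let \(\mu\) be an invariant mean on \(\Gamma^d\), let \(E\subseteq\Gamma^d\), and
let \(L\in\bN\). For \(x\in\Gamma^d\) and \(s\in\Gamma^{d-1}\), count the points
of \(E\) on a segment of slope \(s\) by
\[
        N(x,s)=\sum_{t=1}^L1_E(x+tu(s)).
\]
Bounded functions of \((x,s)\) are averaged with the mean
\(\bE F=\bE_s\,\mu_xF(x,s)\).

\begin{lemma}\label{lem:variance}
If \(g:\Gamma^{d-1}\to\Gamma^{d-1}\) is triangular and all its coordinates take
values in \(L!\,\Gamma\), then
\[
        \bE\,\bigl|N(x,s)-N(x+g(s),s)\bigr|\leq\sqrt L .
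\]
\end{lemma}

\begin{proof}
The difference in question is \(D_1+\cdots+D_L\), where
\[
        D_t=1_E(x+tu(s))-1_E(x+g(s)+tu(s)).
\]
We show that the \(D_t\) are pairwise orthogonal. Let
\(\varphi(v)=\mu(E\cap(E-v))\). Let \(1\leq t'<t\leq L\) and \(\tau=t-t'\). By the
invariance of \(\mu\),
\begin{equation}\label{eq:cov}
        \mu_x(D_tD_{t'})
        =2\varphi\bigl(\tau u(s)\bigr)
        -\varphi\bigl(\tau u(s)+g(s)\bigr)
        -\varphi\bigl(\tau u(s)-g(s)\bigr).
\end{equation}
The shift by \(g(s)\) can be absorbed into the slope:
\[
        \tau u(s)\pm g(s)=\tau u\bigl(s\pm g(s)/\tau\bigr).
\]
Since \(\tau\) divides \(L!\), the maps \(\pm g/\tau\) take values in
\(\Gamma^{d-1}\), and they are triangular. Lemma~\ref{lem:shear}, applied to
\(\psi(s)=\varphi(\tau u(s))\), shows that the three values of \(\varphi\) in
\eqref{eq:cov} have the same average over \(s\). Thus \(\bE(D_tD_{t'})=0\), and
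\[
        \bE\,(D_1+\cdots+D_L)^2=\sum_{t=1}^L\bE\,D_t^2\leq L .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Trace spectra of sets of positive mean}

\begin{theorem}\label{thm:mean}
Let \(d\geq2\) and \(0<\delta\leq1\), and define \(K,L,q\) by
\eqref{eq:constants}. If \(\mu\) is an invariant mean on \(\Gamma^d\) and
\(E\subseteq\Gamma^d\) has \(\mu(E)\geq\delta\), then
\[
        q^2\Gamma\times q^3\Gamma\times\cdots\times q^d\Gamma
        \subseteq\TraceSpec(E).
\]
\end{theorem}

\begin{proof}
Suppose that some \(a\in q^2\Gamma\times\cdots\times q^d\Gamma\) is missing from
\(\TraceSpec(E)\). Put
\[
        h=L!,\qquad \cM=\{h,2h,\ldots,Kh\}^{d-1}.
\]
If \(m\in\cM\), then each \(m_j\) divides \(q\), so
\(a_{d+1-j}/(m_j\cdots m_{d-1})\in q\Gamma\subseteq h\Gamma\). Also
\(m_js_j\in h\Gamma\) for \(s\in\Gamma^{d-1}\). Therefore the map \(g_m\) of
\eqref{eq:g} is triangular, with coordinates in \(h\Gamma\), and
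Lemma~\ref{lem:variance} applies to it.

\medskip
\noindent\emph{The first \(d-1\) edges.}
For \(s\in\Gamma^{d-1}\) and \(1\leq j\leq d-1\), let
\[
        B_j(s)=\{y\in E:\ y+\ell h\,u_{j+1}\notin E
        \text{ for all }1\leq\ell\leq K\},
        \qquad
        B(s)=\bigcup_{j=1}^{d-1}B_j(s).
\]
The \(K+1\) translates \(B_j(s)+\ell h\,u_{j+1}\), \(0\leq\ell\leq K\), are
pairwise disjoint. Hence
\begin{equation}\label{eq:bad}
        \mu(B(s))\leq\frac{d-1}{K+1}\qquad\text{for every }s.
\end{equation}

\medskip
\noindent\emph{The last edge.}
We claim that, for all \(x\in\Gamma^d\) and \(s\in\Gamma^{d-1}\),
\begin{equation}\label{eq:pointwise}
        N(x,s)\leq\sum_{t=1}^L1_{B(s)}(x+tu)
        +\sum_{m\in\cM}\bigl|N(x,s)-N(x+g_m(s),s)\bigr| .
\end{equation}
If every point counted by \(N(x,s)\) lies in \(B(s)\), the first sum suffices.
Otherwise some \(y=x+t_0u\) lies in \(E\setminus B(s)\), and so there is
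\(m\in\cM\) with
\[
        y,\quad y+m_1u_2,\quad\ldots,\quad y+m_{d-1}u_d\in E .
\]
Appending to this list any point
\[
        x+g_m(s)+tu=y+g_m(s)+(t-t_0)u
\]
gives a tuple whose edge matrix has \(\Tr=a\), by Lemma~\ref{lem:model}. No such
point can belong to \(E\). Thus \(N(x+g_m(s),s)=0\), and the term of the second
sum indexed by this \(m\) equals \(N(x,s)\). This proves \eqref{eq:pointwise}.

\medskip
\noindent\emph{Averaging.}
Apply \(\bE\) to \eqref{eq:pointwise}. The invariance of \(\mu\), the bound
\eqref{eq:bad} and Lemma~\ref{lem:variance} give
\[
        \mu(E)\,L\leq\frac{d-1}{K+1}\,L+K^{d-1}\sqrt L .
\]
Since \(\sqrt L=K^d\), dividing by \(L\) yields the contradiction
\[
        \delta\leq\mu(E)\leq\frac{d-1}{K+1}+\frac1K<\frac dK\leq\delta .
        \qedhere
\]
\end{proof}

\section{Proofs of the main theorems}

\subsection{Dense subsets of the lattice}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
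Lemma~\ref{lem:means} provides an invariant mean \(\mu\) on \(\bZ^d\) with
\(\mu(E)=d^*(E)\geq\delta\). Now use Theorem~\ref{thm:mean} with \(\Gamma=\bZ\).
\end{proof}

\subsection{Colourings of Euclidean space}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take an invariant mean \(\mu\) on \(\bR^d\), as in Lemma~\ref{lem:means}. It is
defined on all subsets, and \(\mu(C_1)+\cdots+\mu(C_r)=1\), so some \(C_i\) has
\(\mu(C_i)\geq1/r\). Theorem~\ref{thm:mean} with \(\Gamma=\bR\) and
\(\delta=1/r\) gives
\[
        \TraceSpec(C_i)\supseteq q^2\bR\times\cdots\times q^d\bR=\bR^{d-1}.
        \qedhere
\]
\end{proof}

\end{document}
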